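\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\dom}{\mathsf{dom}}
\newcommand{\cs}{2^\omega}
\newcommand{\str}{2^{<\omega}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\mlr}{\mathsf{MLR}}
\newcommand{\twomlr}{\mathsf{2MLR}}
\newcommand{\wtwor}{\mathsf{W2R}}
\newcommand{\rand}{\mathsf{RAND}}
\newcommand{\ls}{\mathsf{LS}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\emptystr}{\varepsilon}
\newcommand{\m}{\mathbf{m}}
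\newcommand{\tail}{\mathbf{t}}
\newcommand{\MP}[1]{\mathcal{#1}}

\title{A Levin--Schnorr Theorem for Semi-measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sequences are computed from Martin-L\"of random oracles by Turing functionals whose output probabilities are bounded by a given left-c.e.\ semi-measure $\rho$. They are exactly the sequences $Y$ that satisfy the Levin--Schnorr inequality $K^A(Y\uh n)\geq-\log\rho(Y\uh n)-O(1)$ for some oracle $A$ of PA degree. Moreover, a single functional, inducing $\rho$ up to a factor as close to $1$ as we like, maps the Martin-L\"of random sequences in its domain onto this class. Bienvenu, H\"olzl, Porter, and Shafer asked for a definition of randomness with respect to a left-c.e.\ semi-measure. Our result gives one that extends Martin-L\"of randomness, satisfies randomness preservation for all functionals, and satisfies the No Randomness Ex Nihilo principle for a suitably chosen functional. We show that no definition achieves this with the factor equal to $1$, and that the oracle cannot be dropped. The Ku\v{c}era--G\'acs and Ku\v{c}era--Slaman theorems are recovered as special cases.
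\end{abstract}

\maketitle

\section{Introduction}

A Turing functional $\Phi$ whose oracle is produced by tossing a fair coin is a probabilistic algorithm. Its behavior is summarized by the function $\lambda_\Phi$ that gives, for each string $\sigma$, the probability that the output begins with $\sigma$. Since the output may be finite, $\lambda_\Phi$ is in general only a left-c.e.\ semi-measure. Suppose that we are told the output probabilities, up to a constant factor, but not the algorithm. This paper answers the following question.
\begin{itemize}
\item[($\MP Q$)] Which infinite sequences can such an algorithm produce from a Martin-L\"of random input?
\end{itemize}

If $\lambda_\Phi$ is a computable measure $\mu$, then the set $\Phi(\mlr)$ of outputs on random inputs is well understood. By randomness preservation \cite{ZvoLev70} and Shen's No Randomness Ex Nihilo principle (see \cite{Rut16}), it is the set of $\mu$-Martin-L\"of random sequences. By the Levin--Schnorr theorem, these are the sequences $Y$ with $K(Y\uh n)\geq-\log\mu(Y\uh n)-O(1)$.

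Bienvenu, H\"olzl, Porter, and Shafer \cite{BHPS17} set out to extend this picture to left-c.e.\ semi-measures. They succeeded for computable semi-measures, and for all left-c.e.\ semi-measures when the inputs are required to be $2$-random. For Martin-L\"of random inputs they found an obstacle. Answering a question of Shen, they built functionals $\Phi$ and $\Psi$ with $\lambda_\Phi=\lambda_\Psi$ and $\Phi(\mlr)\neq\Psi(\mlr)$. They went on to examine several candidate definitions of randomness for a semi-measure, and left open which definition, if any, is the right one.

Their example shows that a badly designed functional can waste the randomness of its input. It leaves room for the following possibility.

\begin{Question}\label{q-main}
Can one define randomness with respect to a left-c.e.\ semi-measure $\rho$, in terms of $\rho$ alone, so that \emph{every} functional with these output probabilities sends random inputs to $\rho$-random outputs, and \emph{some} such functional produces all $\rho$-random sequences from random inputs?
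\end{Question}

We show that the answer is positive as soon as an arbitrarily small relative error in the probabilities is allowed, and negative otherwise. Call $Y$ \emph{$\rho$-random} if there is an oracle $A$ of PA degree such that
\[
K^A(Y\uh n)\geq-\log\rho(Y\uh n)-O(1).
\]
For a computable measure the oracle makes no difference, and this is the usual notion. Our main results are as follows.
\begin{enumerate}
\item A sequence is $\rho$-random if and only if it lies in $\Phi(\mlr)$ for some $\Phi$ with $\lambda_\Phi=O(\rho)$ (Theorem~\ref{thm-main}).
\item For every $\delta>0$ there is one functional $\Phi$ with $(1-\delta)\rho\leq\lambda_\Phi\leq\rho$ such that $\Phi(\mlr)$ is the set of all $\rho$-random sequences (Theorem~\ref{thm-optimal}).
\item For some $\rho$, there is no largest set among the sets $\Phi(\mlr)$ with $\lambda_\Phi=\rho$. Hence no definition that satisfies randomness preservation allows $\delta=0$ (Theorem~\ref{thm-exact}).
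\end{enumerate}
The resulting notion also has an oracle-free description and a universal test. For the universal semi-measure, the first result yields the Ku\v{c}era--G\'acs theorem. For semi-measures concentrated on one computable path, it yields the Ku\v{c}era--Slaman theorem.

Two earlier results come closest to ours. First, Levin's proof of the Ku\v{c}era--G\'acs theorem, as presented by Barmpalias and Shen \cite{BarShe23}, gives a sufficient condition. Under a compactness assumption on $\Phi$, a sequence $Y$ has a random pre-image if $M(Y\uh n)/\lambda_\Phi(Y\uh n)$ is bounded, where $M$ is the universal semi-measure. This condition is not necessary, while the unrelativized inequality for $K$ is necessary but not sufficient (Section~\ref{sec-compare}). Second, the idea of relativizing a complexity bound to a PA degree appears in the work of Higuchi, Hudelson, Simpson, and Yokoyama \cite{HHSY14}. For suitable \emph{computable} bounds, they show that this turns a bound on prefix-free complexity into the same bound on a priori complexity. For $-\log\rho$ that equivalence fails. The main new ingredient here is a covering lemma (Lemma~\ref{lem-cover}) for semi-measures that grow over time.

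Section~\ref{sec-prelims} collects the facts that we use. Section~\ref{sec-main} proves the first two results, and Section~\ref{sec-exact} proves the third. In Section~\ref{sec-properties} we check the definition against the desiderata of \cite{BHPS17} and work out examples. In Section~\ref{sec-compare} we compare it with other candidates and list some questions.

General background on computability and randomness can be found in \cite{DowHir10} or \cite{Nie09}. We write $\str$ for the set of binary strings, $\cs$ for the set of infinite binary sequences, $\emptystr$ for the empty string, and $\preceq$ for the prefix relation. The open set generated by a string $\sigma$, or by a set of strings $S$, is $\llb\sigma\rrb$ or $\llb S\rrb$. The Lebesgue measure is $\lambda$, and $\mlr$ is the set of Martin-L\"of random sequences. We identify sequences with reals in $[0,1]$ when convenient. For non-negative functions, $f\lesssim g$ means that $f\leq c\cdot g$ for some constant $c$, and $f\asymp g$ means that $f\lesssim g$ and $g\lesssim f$. For $d:\str\to[0,\infty)$ we put
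\[
\widehat d(\sigma)=\sum_{\tau\succeq\sigma}d(\tau).
\]

\section{Preliminaries}\label{sec-prelims}

\subsection{Turing functionals and left-c.e.\ semi-measures}

A \emph{semi-measure} is a function $\rho:\str\to[0,1]$ with $\rho(\emptystr)=1$ and $\rho(\sigma)\geq\rho(\sigma0)+\rho(\sigma1)$ for all $\sigma$. For $E\subseteq\str$ we write $\rho(E)=\sum_{\tau\in E}\rho(\tau)$. If $E$ is a prefix-free set of extensions of $\sigma$, then $\rho(E)\leq\rho(\sigma)$. A real-valued function on strings is \emph{left-c.e.}\ if it is the limit of a non-decreasing, uniformly computable sequence of rational-valued functions.

A \emph{Turing functional} $\Phi$ is a c.e.\ set of pairs of strings in which pairs with comparable first components have comparable second components. Its output $\Phi^X$ is the union of all $\tau$ such that $(\beta,\tau)\in\Phi$ for some $\beta\prec X$. If the output is infinite, we write it as $\Phi(X)$ and say that $X\in\dom(\Phi)$. We set
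\[
\Phi(\mlr)=\{\Phi(X):X\in\mlr\cap\dom(\Phi)\}\qquad\text{and}\qquad\lambda_\Phi(\sigma)=\lambda(\{X:\Phi^X\succeq\sigma\}),
\]
and say that $\Phi$ \emph{induces} $\lambda_\Phi$. The finite part of $\Phi$ enumerated by time $t$ is $\Phi[t]$.

\begin{Theorem}[Levin, Zvonkin \cite{ZvoLev70}]\label{thm-lz}
The functions induced by Turing functionals are exactly the left-c.e.\ semi-measures. Among them there is one, $M$, such that $\rho\lesssim M$ for every left-c.e.\ semi-measure $\rho$.
\end{Theorem}

In particular, each left-c.e.\ semi-measure $\rho=\lambda_\Phi$ is the limit of a non-decreasing, uniformly computable sequence of rational-valued \emph{semi-measures}, namely $\rho_s=\lambda_{\Phi[s]}$.

\subsection{Prefix-free complexity and PA degrees}

Let $K^A$ be prefix-free complexity relative to $A$, and let $\m^A(\sigma)=2^{-K^A(\sigma)}$. We omit $A$ when it is empty. The function $\m^A$ is positive and has sum at most $1$. We fix a computable non-decreasing rational approximation $(\m_s)$ such that, for each $\sigma$, $\m_s(\sigma)=\m(\sigma)$ for all large~$s$.

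\begin{Theorem}[Coding theorem, see \cite{DowHir10}]\label{thm-coding}
If $h:\str\to[0,\infty)$ is left-c.e.\ relative to $A$ and has a finite sum, then $h\lesssim\m^A$.
\end{Theorem}

For instance, $4^{-|\sigma|}\lesssim\m(\sigma)\lesssim\m^A(\sigma)$.

An oracle has \emph{PA degree} if it computes a member of every non-empty, computably bounded $\Pi^0_1$ class. There is a non-empty $\Pi^0_1$ subclass of $\cs$ all of whose members have PA degree. We will apply the following basis theorem to that class.

\begin{Theorem}[Downey, Hirschfeldt, Miller, Nies \cite{DHMN05}; Reimann, Slaman \cite{ReiSla15}]\label{thm-basis}
If $X\in\mlr$, then every non-empty $\Pi^0_1$ subclass of $\cs$ has a member $A$ such that $X$ is Martin-L\"of random relative to $A$.
\end{Theorem}

\section{A Levin--Schnorr theorem for left-c.e.\ semi-measures}\label{sec-main}

In this section we answer ($\MP Q$). Throughout, $\rho$ is a left-c.e.\ semi-measure.

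\begin{Definition}
Let $Y\in\cs$.
\begin{itemize}
\item[(i)] For an oracle $A$, we write $Y\in\ls^A_\rho$ if $\m^A(Y\uh n)\lesssim\rho(Y\uh n)$.
\item[(ii)] $Y$ is \emph{$\rho$-random}, written $Y\in\rand_\rho$, if $Y\in\ls^A_\rho$ for some $A$ of PA degree.
\item[(iii)] A \emph{packing} of $\rho$ is a left-c.e.\ function $d:\str\to[0,1]$ with $\widehat d\leq\rho$. It is \emph{optimal along} $Y$ if $\m(Y\uh n)\lesssim d(Y\uh n)$.
\end{itemize}
\end{Definition}

One can think of a packing as the output distribution of a prefix-free machine that prints an extension of $\sigma$ with probability at most $\rho(\sigma)$. It is optimal along $Y$ if, on the prefixes of $Y$, this machine does as well as the universal one.

\begin{Theorem}\label{thm-main}
The following are equivalent for $Y\in\cs$.
\begin{enumerate}
\item $Y\in\Phi(\mlr)$ for some Turing functional $\Phi$ with $\lambda_\Phi\lesssim\rho$.
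\item $Y$ is $\rho$-random.
\item Some packing of $\rho$ is optimal along $Y$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm-optimal}
For every $\delta>0$ there is a Turing functional $\Phi$ such that $(1-\delta)\rho\leq\lambda_\Phi\leq\rho$ and $\Phi(\mlr)=\rand_\rho$.
\end{Theorem}

The next three subsections prove (1)~$\Rightarrow$~(2), (2)~$\Rightarrow$~(3), and (3)~$\Rightarrow$~(1). The last two arguments are uniform enough to give Theorem~\ref{thm-optimal} as well.

\subsection{Randomness preservation}

\begin{Proposition}\label{prop-preservation}
If $\lambda_\Phi\lesssim\rho$, then $\Phi(\mlr)\subseteq\rand_\rho$.
\end{Proposition}

\begin{proof}
Let $Y=\Phi(X)$ with $X\in\mlr$. By Theorem~\ref{thm-basis}, $X$ is random relative to some $A$ of PA degree. Let $\MP V_\sigma[t]$ be the clopen set $\{Z:\Phi[t]^Z\succeq\sigma\}$, and put
\[
\MP U_k=\bigcup\bigl\{\MP V_\sigma[t]:\sigma\in\str,\ t\in\omega,\ \lambda(\MP V_\sigma[t])<2^{-k}\m^A(\sigma)\bigr\}.
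\]
These sets are uniformly $\Sigma^0_1(A)$. Since $\MP V_\sigma[t]$ increases with $t$, each $\sigma$ contributes measure at most $2^{-k}\m^A(\sigma)$. So $\lambda(\MP U_k)\leq2^{-k}$, and $X\notin\MP U_k$ for some $k$. If $\sigma\prec Y$, then $X\in\MP V_\sigma[t]$ for some $t$, and therefore
\[
2^{-k}\m^A(\sigma)\leq\lambda(\MP V_\sigma[t])\leq\lambda_\Phi(\sigma).
\]
Hence $Y\in\ls^A_\rho$.
\end{proof}

\subsection{Packings and covers}

We try to fit the weights $2^{-k}\m$ under $\rho$ greedily, in the spirit of the hungry sets construction of Hirschfeldt, Nies, and Stephan \cite{HNS07}.

Fix $k$, and let $d_0=0$. At stage $s\geq1$, start with $d_s=d_{s-1}$ and visit the strings $\tau$ of length at most $s$ in length-lexicographic order. On visiting $\tau$, raise $d_s(\tau)$ as far as possible subject to
\[
d_s(\tau)\leq2^{-k}\m_s(\tau)\qquad\text{and}\qquad\widehat d_s(\sigma)\leq\rho_s(\sigma)\ \text{ for all }\sigma\preceq\tau.
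\]
The functions $d_s$ are rational-valued and uniformly computable, and $\widehat d_s\leq\rho_s$. Their limit, which we denote by $d^{(k)}$, is a packing of $\rho$ with $d^{(k)}\leq2^{-k}\m$. Let
\[
S_k=\{\tau:d^{(k)}(\tau)<2^{-k}\m(\tau)\}.
\]
If $Y\notin\llb S_k\rrb$, then $d^{(k)}$ is optimal along $Y$. Our aim is thus to show that no $\rho$-random sequence lies in all the sets $\llb S_k\rrb$.

For $s\geq1$, say that $\sigma$ is \emph{full at} $s$ if $\widehat d_s(\sigma)=\rho_s(\sigma)$. Say that $\eta$ is \emph{blocked at} $s$ if $\widehat d_s(\eta)=0$ and some $\sigma\preceq\eta$ is full at $s$.

\begin{Lemma}\label{lem-blocked}
Let $\tau\in S_k$.
\begin{itemize}
\item[(i)] Every $Y\in\llb\tau\rrb$ has a prefix that is blocked at all sufficiently large $s$.
\item[(ii)] There is $\sigma\preceq\tau$ with $\rho(\sigma)\leq2^{-k}\widehat\m(\sigma)$.
\end{itemize}
\end{Lemma}

\begin{proof}
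Choose $s_0\geq|\tau|$ with $\m_{s_0}(\tau)=\m(\tau)$. At each stage $s>s_0$, the value $d_s(\tau)$ stays below $2^{-k}\m_s(\tau)$. So some prefix of $\tau$ is full when the visit to $\tau$ ends, and it remains full for the rest of the stage. The proper extensions of $\tau$ are visited later, so none of them is raised at stage $s$.

No string longer than $s_0$ is raised at a stage $s\leq s_0$. Hence every extension of $\tau$ of length $s_0+1$ is blocked at all $s>s_0$, which proves (i). For (ii), take a prefix $\sigma$ of $\tau$ that is full at infinitely many $s$. For these $s$ we have $\rho_s(\sigma)=\widehat d_s(\sigma)\leq2^{-k}\widehat\m(\sigma)$, and we pass to the limit.
\end{proof}

At any one stage, the minimal full strings have total $\rho_s$-weight at most $2^{-k}$, so we can afford to give them short descriptions. The difficulty is that $\rho_s$ grows. A full string may cease to be full, and the same weight, placed far out in the tree, may fill many strings one after another. Paying for each of them in turn can be much too expensive. The next lemma shows that someone who knows the first $N$ stages in advance needs to pay only twice the total weight, whatever the value of $N$.

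\begin{Lemma}[Covering lemma]\label{lem-cover}
Let $\rho_1\leq\dots\leq\rho_N$ be semi-measures, and let $0=d_0\leq d_1\leq\dots\leq d_N$ be functions on $\str$ with $\widehat d_s\leq\rho_s$ for $1\leq s\leq N$. Define full and blocked strings as above. Then there is $q:\str\to[0,1]$ such that
\begin{itemize}
\item[(i)] if $\eta$ is blocked at $s\leq N$, then $\rho_s(\tau)\leq q(\tau)$ for some $\tau\preceq\eta$, and
\item[(ii)] $\sum_\tau q(\tau)\leq2\sum_\pi d_N(\pi)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $t(\tau)$ be the largest $s\in\{1,\dots,N\}$ such that some prefix of $\tau$ is full at $s$, and let $t(\tau)=0$ if there is no such $s$. If $\tau\preceq\tau'$, then $t(\tau)\leq t(\tau')$.

We \emph{mark} strings by recursion on their length. Let $p(\tau)$ be the value of $t$ at the longest marked proper prefix of $\tau$, and let $p(\tau)=0$ if there is no such prefix. We mark $\tau$ if and only if
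\[
t(\tau)>p(\tau)\qquad\text{and}\qquad\widehat d_{p(\tau)}(\tau)=0.
\]
Set $q(\tau)=\rho_{t(\tau)}(\tau)$ if $\tau$ is marked, and $q(\tau)=0$ otherwise. If $\tau\prec\tau'$ are both marked, then $t(\tau)\leq p(\tau')$, and so
\begin{equation}\label{eq-marked}
t(\tau)<t(\tau')\qquad\text{and}\qquad\widehat d_{t(\tau)}(\tau')=0.
\end{equation}

To prove (i), let $\eta$ be blocked at $s$, so that $t(\eta)\geq s$. It suffices to find a marked $\tau\preceq\eta$ with $t(\tau)\geq s$. If $p(\eta)\geq s$, the longest marked proper prefix of $\eta$ will do. Otherwise $p(\eta)<s\leq t(\eta)$ and $\widehat d_{p(\eta)}(\eta)\leq\widehat d_s(\eta)=0$, so $\eta$ itself is marked.

To prove (ii), fix $s\in\{1,\dots,N\}$ and let $B_s$ be the set of marked strings $\tau$ with $t(\tau)=s$. By \eqref{eq-marked}, $B_s$ is prefix-free. Each member of $B_s$ extends exactly one string that is minimal among those full at $s$. Fix such a minimal string $\sigma$ and a non-empty finite set $G\subseteq B_s$ of extensions of $\sigma$.

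Let $H$ be the set of minimal extensions of $\sigma$ that are incomparable with every member of $G$. Then $G$ and $H$ are disjoint and $G\cup H$ is prefix-free. Since $\sigma$ is full and $\widehat d_s\leq\rho_s$, we get
\[
\rho_s(G)\leq\rho_s(\sigma)-\rho_s(H)\leq\widehat d_s(\sigma)-\sum_{\eta\in H}\widehat d_s(\eta).
\]
The right-hand side is the sum of $d_s(\pi)$ over those $\pi\succeq\sigma$ that are comparable with some $\tau\in G$. For such a $\pi$, either $\pi\succeq\tau$ or $\sigma\preceq\pi\prec\tau$. In the second case $s\leq t(\pi)\leq t(\tau)=s$. Taking the supremum over $G$ and summing over the pairwise incomparable strings $\sigma$, we obtain
\begin{equation}\label{eq-cost}
\sum_{\tau\in B_s}q(\tau)\ \leq\ \sum_{\tau\in B_s}\ \sum_{\pi\succeq\tau}d_{t(\tau)}(\pi)\ +\sum_{\pi\,:\,t(\pi)=s}d_N(\pi).
\end{equation}

Now sum \eqref{eq-cost} over $s$. The last terms add up to at most $\sum_\pi d_N(\pi)$. For the middle terms, fix $\pi$. By \eqref{eq-marked}, we have $d_{t(\tau)}(\pi)=0$ for every marked $\tau\preceq\pi$ except possibly the longest one. So the middle terms also add up to at most $\sum_\pi d_N(\pi)$.
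\end{proof}

By compactness, an oracle of PA degree can take the place of this advance knowledge.

\begin{Proposition}\label{prop-packing}
If $Y\in\rand_\rho$, then $Y\notin\llb S_k\rrb$ for some $k$. In particular, some $d^{(k)}$ is optimal along $Y$.
\end{Proposition}

\begin{proof}
Let $\MP C_k$ be the class of functions $q:\str\to[0,1]$ such that
\begin{itemize}
\item $q(\tau)$ is an integer multiple of $2^{-k-2|\tau|-1}$ for every $\tau$,
\item $\sum_\tau q(\tau)\leq3\cdot2^{-k}$, and
\item for all $\eta$ and $s$, if $\eta$ is blocked at $s$ in the construction of $d^{(k)}$, then $\rho_s(\tau)\leq q(\tau)$ for some $\tau\preceq\eta$.
\end{itemize}
Being blocked is decidable, so $\MP C_k$ is a computably bounded $\Pi^0_1$ class, uniformly in $k$.

For any $N$, take the function given by Lemma~\ref{lem-cover} and round its values up to the permitted multiples. This adds at most $\sum_\tau2^{-k-2|\tau|-1}=2^{-k}$ to the sum. The result satisfies the first two conditions, and it satisfies the third for $s\leq N$. By compactness, $\MP C_k$ is non-empty.

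Let $A$ have PA degree, and let $c$ be such that $\m^A(Y\uh n)\leq c\,\rho(Y\uh n)$ for all $n$. The oracle $A$ computes a sequence $(q_k)_{k\in\omega}$ with $q_k\in\MP C_k$. The function $\sum_k2^kq_{2k}$ has a finite sum. So by Theorem~\ref{thm-coding}, there is $b$ with $q_{2k}\leq b\,2^{-k}\m^A$ for all $k$.

Suppose that $Y\in\llb S_{2k}\rrb$. By Lemma~\ref{lem-blocked}(i), some $\eta\prec Y$ is blocked at all large $s$. Since $\eta$ has finitely many prefixes, one of them, say $\tau$, satisfies $\rho_s(\tau)\leq q_{2k}(\tau)$ for infinitely many $s$. Then
\[
0<\m^A(\tau)\leq c\,\rho(\tau)\leq c\,q_{2k}(\tau)\leq bc\,2^{-k}\m^A(\tau).
\]
This is impossible once $2^k>bc$.
\end{proof}

\subsection{The No Randomness Ex Nihilo principle}

It remains to turn a packing into a functional. We use a variant of Ku\v{c}era--G\'acs coding \cite{Kuc85,Gac86}. As in Levin's version \cite{BarShe23}, rounding keeps the pre-images of cylinders closed. In addition, we reserve for each string a set of inputs that is used for no longer output. This allows us to compare with $\m$ instead of $M$.

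\begin{Lemma}\label{lem-functional}
From an index of a packing $d$ of $\rho$ and a number $c\in\omega$, one can effectively find a Turing functional $\Phi_{d,c}$ with $\lambda_{\Phi_{d,c}}\leq\rho$, in such a way that the following holds. If $d$ is optimal along $Y$, then $Y\in\Phi_{d,c}(\mlr)$ for all sufficiently large $c$.
\end{Lemma}

\begin{proof}
A \emph{block of level $n$} is a cylinder $\llb\beta\rrb$ with $|\beta|=3n+c$. It has measure $u_n=2^{-3n-c}$. We will label some blocks of level $n$ with strings of length $n$, and declare each labeled block to be either \emph{private} or \emph{shared}.

To \emph{obtain a block for} $\tau$, we proceed recursively. If $\tau=\emptystr$, we take an unlabeled block of level $0$. If $\tau$ is $\sigma0$ or $\sigma1$, we take an unlabeled block of level $|\tau|$ inside the most recent shared block labeled $\sigma$. If there is no such shared block, or no room is left in it, we first obtain a block for $\sigma$ and declare it shared. The block that we take receives the label $\tau$.

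The construction serves each pair $(\tau,j)$ with $j\geq1$ at most once. We wait until we see that $d(\tau)>3ju_{|\tau|}$ and that every proper prefix of $\tau$ labels a private block. We then obtain a block for $\tau$ and declare it private.

Consider a moment at which finitely many pairs have been served. Let $a(\sigma)$ be the total measure of the blocks labeled $\sigma$. The private ones have total measure at most $d(\sigma)/3$. All the shared ones but the most recent are filled by blocks labeled $\sigma0$ or $\sigma1$. Thus
\[
a(\sigma)\leq\tfrac13d(\sigma)+u_{|\sigma|}+a(\sigma0)+a(\sigma1).
\]
Since $a$ has finite support, iterating this inequality gives
\[
a(\sigma)\leq\tfrac13\widehat d(\sigma)+\sum_{i\geq0}2^iu_{|\sigma|+i}=\tfrac13\widehat d(\sigma)+\tfrac43u_{|\sigma|}.
\]
If $a(\sigma)>0$, then a pair $(\tau,j)$ with $\tau\succeq\sigma$ has been served. In that case $\sigma$ labels a private block, so $u_{|\sigma|}<d(\sigma)/3$. In all cases, therefore,
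\begin{equation}\label{eq-load}
a(\sigma)\leq\tfrac79\widehat d(\sigma)\leq\tfrac79\rho(\sigma).
\end{equation}
In particular $a(\emptystr)<1$, so an unlabeled block of level $0$ remains. Serving a pair uses at most one such block, so the construction never runs out of room.

Let $\Phi=\Phi_{d,c}$ consist of the pairs $(\beta,\tau)$ such that $\llb\beta\rrb$ is labeled $\tau$. Each block is labeled at most once, and each block labeled $\sigma0$ or $\sigma1$ lies in one labeled $\sigma$. So $\Phi$ is a Turing functional, and for $\sigma\neq\emptystr$ the set $\MP V_\sigma=\{X:\Phi^X\succeq\sigma\}$ is the union of the blocks labeled $\sigma$. This is a finite union, so $\MP V_\sigma$ is closed. By \eqref{eq-load}, $\lambda_\Phi\leq\rho$.

Let $\MP P_\tau$ be the union of the private blocks labeled $\tau$. These sets are uniformly $\Sigma^0_1$. They are pairwise disjoint, since a private block contains no other labeled block. Let $(\MP U_j)_{j\in\omega}$ be a universal Martin-L\"of test. The function $\tau\mapsto\sum_j2^j\lambda(\MP P_\tau\cap\MP U_{2j})$ is left-c.e.\ and has sum at most $2$. By Theorem~\ref{thm-coding}, there is $b$ such that
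\begin{equation}\label{eq-private}
\lambda(\MP P_\tau\cap\MP U_{2j})\leq b\,2^{-j}\m(\tau)\qquad\text{for all }\tau\text{ and }j.
\end{equation}

Suppose now that $d$ is optimal along $Y$. Then $4^{-n}\lesssim d(Y\uh n)$. So if $c$ is large enough, $d(Y\uh n)>6u_n$ for all $n$. Fix such a $c$. By induction on $n$, every pair $(Y\uh n,j)$ with $j\geq1$ and $3ju_n<d(Y\uh n)$ is served. Hence
\[
\lambda(\MP P_{Y\uh n})\geq\tfrac13d(Y\uh n)-u_n\geq\tfrac16d(Y\uh n),
\]
and so $\m(Y\uh n)\lesssim\lambda(\MP P_{Y\uh n})$. By \eqref{eq-private}, there is a single $j$ such that $\MP P_{Y\uh n}\not\subseteq\MP U_{2j}$ for all $n$. The sets $\MP V_{Y\uh n}\setminus\MP U_{2j}$ are therefore closed, non-empty, and nested. Any $X$ in their intersection is Martin-L\"of random and satisfies $\Phi(X)=Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Combine Proposition~\ref{prop-preservation}, Proposition~\ref{prop-packing}, and Lemma~\ref{lem-functional}.
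\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-optimal}]
List the functionals $\Phi_{d^{(k)},c}$, for $k,c\in\omega$, effectively as $\Theta_0,\Theta_1,\dots$. Let $\Theta$ run $\Theta_i$ on $X$ when its input is $1^i0X$. Then $\lambda_\Theta=\sum_i2^{-i-1}\lambda_{\Theta_i}\leq\rho$. Adding a finite prefix preserves Martin-L\"of randomness. So Proposition~\ref{prop-packing} and Lemma~\ref{lem-functional} give $\rand_\rho\subseteq\Theta(\mlr)$.

Choose $\Psi$ inducing $\rho$, and choose $j$ with $2^{-j}\leq\delta$. On input $\beta X$ with $|\beta|=j$, let $\Phi$ run $\Theta$ on $X$ if $\beta=1^j$, and run $\Psi$ on $X$ otherwise. Then $\lambda_\Phi=(1-2^{-j})\rho+2^{-j}\lambda_\Theta$, which lies between $(1-\delta)\rho$ and $\rho$. We have $\rand_\rho\subseteq\Phi(\mlr)$, and Proposition~\ref{prop-preservation} gives the reverse inclusion.
\end{proof}

\section{Functionals that induce the semi-measure exactly}\label{sec-exact}

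In this section we show that the error $\delta$ in Theorem~\ref{thm-optimal} cannot be removed, even by changing the definition of randomness.

\begin{Theorem}\label{thm-exact}
There is a left-c.e.\ semi-measure $\rho$ with the following property. For every Turing functional $\Phi$ inducing $\rho$, there is a Turing functional $\Psi$ inducing $\rho$ such that $\Psi(\mlr)\not\subseteq\Phi(\mlr)$.
\end{Theorem}

The idea is to raise $\rho$ in small moves and to wait for $\Phi$ after each one. This forces $\Phi$ to keep using almost the same inputs. The functional $\Psi$ makes many moves at once, and can therefore switch to new inputs.

\begin{proof}
Let $(\Phi_e)_{e\in\omega}$ be an effective list of all Turing functionals. We build uniformly left-c.e., non-increasing functions $r_e:\omega\to[0,1]$ and set
\[
\rho(1^e)=2^{-e},\qquad\rho(1^e0^{n+1})=2^{-e-1}r_e(n),
\]
with $\rho=0$ on all other strings. This is a left-c.e.\ semi-measure. Fix a $\Delta^0_2$ sequence $Z\in\mlr$ and a computable sequence of strings $Z_s$ of length $s$ that converges pointwise to $Z$.

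\medskip
\noindent\emph{Construction of $r_e$.} Let $w=2^{-e-1}$ and $\MP V_n=\{X:\Phi_e^X\succeq1^e0^{n+1}\}$. Let $\MP V_n[t]$ be the corresponding set for $\Phi_e[t]$. These sets decrease with $n$ and increase with $t$.

We keep markers $0=n_0<n_1<\dots<n_{s+1}$, and call the interval $[n_j,n_{j+1})$ \emph{step $j$}. The current approximation $r$ to $r_e$ equals $2^{-j}$ on step $j$, and equals $0$ from the last marker on. Move $0$ sets $n_0=0$ and $n_1=1$. The remaining moves are grouped into rounds $s=0,1,\dots$.

At the start of round $s$ the last marker is $n_{s+1}$; let $N$ be its value. Let $k\leq s$ be the length of the longest common prefix of $Z_s$ and $Z_{s+1}$. The first move of the round adds the marker $n_{s+2}=N+s+2$. Then, for $j=s+1,s,\dots,k+1$ in this order, one move resets $n_j$ to $N+j$. Each move keeps the markers strictly increasing and does not lower $r$. Moreover, for each existing step, the intervals that it occupies just before and just after a move have a point in common.

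After move $i$, we pause until we find a time $t_i$, larger than the earlier ones, such that the current $r$ satisfies
\begin{equation}\label{eq-wait}
w\,r(n)-2^{-i}\leq\lambda(\MP V_n[t_i])\leq w\,r(n)\qquad\text{for all }n.
\end{equation}
This condition is decidable, because $r(n)=0$ and $\MP V_n[t]=\emptyset$ for all $n$ beyond a computable bound. We let $r_e$ be the limit of the approximations.

\medskip
Suppose from now on that $\Phi_e$ induces $\rho$. If a pause lasted forever, the current $r$ would equal $r_e$, and \eqref{eq-wait} would hold at all large times. So all rounds are completed. Since $Z_s$ converges, each marker is reset only finitely often.

\medskip
\noindent\emph{The sequence $1^e0^\omega$ is not in $\Phi_e(\mlr)$.} Fix $j$, and let $i_j\geq j$ be the move that creates step $j$. For $i\geq i_j$, let $\MP C^i_j=\MP V_{n_j}[t_i]$, where $n_j$ has its value after move $i$. Then $\lambda(\MP C^i_j)\leq w2^{-j}$.

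Pick $n$ that lies in step $j$ both after move $i$ and after move $i+1$. The set $\MP V_n[t_i]$ is contained in $\MP C^i_j\cap\MP C^{i+1}_j$ and has measure at least $w2^{-j}-2^{-i}$. Hence $\lambda(\MP C^{i+1}_j\setminus\MP C^i_j)\leq2^{-i}$. The uniformly $\Sigma^0_1$ sets $\bigcup_{i\geq i_j}\MP C^i_j$ thus have measure at most $3\cdot2^{-j}$. The $j$-th of these sets contains $\MP V_{n_j}$ for the final value of $n_j$. So $\bigcap_n\MP V_n$ has no Martin-L\"of random member.

\medskip
\noindent\emph{Construction of $\Psi$.} At the start of each round $s$, for each $j\leq s$ and each $n$ in step $j$, enumerate $\llb Z_s\uh j\rrb$ into a set $\MP W^e_n$. For fixed $n$, these cylinders increase with $s$. Indeed, with $k$ as above, round $s$ takes a number in step $j$ to step $\min(j,k)$, and $Z_s\uh k=Z_{s+1}\uh k$. It follows that $\MP W^e_n=\llb Z\uh j\rrb$, where $j$ is the step that finally contains $n$. So the sets $\MP W^e_n$ are uniformly $\Sigma^0_1$, decrease with $n$, contain $Z$, and have measure $r_e(n)$.

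For $i\neq e$, let $\MP W^i_n=\{X:X<r_i(n)\}$. Let $\Psi$ output $1^i$ once it has read $1^i$. On input $1^i0X$, let it extend the output to $1^i0^{n+1}$ once $X$ enters $\MP W^i_n$. Then $\lambda_\Psi=\rho$ and $\Psi(1^e0Z)=1^e0^\omega$. So $1^e0^\omega\in\Psi(\mlr)\setminus\Phi_e(\mlr)$.
\end{proof}

For this $\rho$, a class that contains $\Psi(\mlr)$ for every $\Psi$ inducing $\rho$ cannot equal $\Phi(\mlr)$ for any $\Phi$ inducing $\rho$. Thus Question~\ref{q-main} has a negative answer if the probabilities must be matched exactly.

\section{Properties and examples}\label{sec-properties}

\subsection{A universal test}

For an individual functional, $\Phi(\mlr)$ need not be Borel. Indeed, every $\Sigma^1_1$ class is the range of a Turing functional (an observation of Yu; see \cite[Proposition~2.4]{BWZ24}), and we may compose that functional with one that produces every sequence from a random input. The class $\rand_\rho$ is much simpler.

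\begin{Corollary}\label{cor-test}
The sets $S_k$ are uniformly $\emptyset'$-c.e., every prefix-free $E\subseteq S_k$ satisfies $\rho(E)\leq2^{-k}$, and
\[
\rand_\rho=\cs\setminus\bigcap_{k\in\omega}\llb S_k\rrb.
\]
In particular, $\rand_\rho$ is a $\Sigma^0_2(\emptyset')$ class.
\end{Corollary}

\begin{proof}
A strict inequality between left-c.e.\ reals is a $\emptyset'$-c.e.\ condition. Let $F$ be the set of minimal strings $\sigma$ with $\rho(\sigma)\leq2^{-k}\widehat\m(\sigma)$. By Lemma~\ref{lem-blocked}(ii), each member of $E$ extends a member of $F$. So $\rho(E)\leq\rho(F)\leq2^{-k}$. The displayed equation follows from Proposition~\ref{prop-packing} and Theorem~\ref{thm-main}.
\end{proof}

In examples, the following two bounds are often enough.

\begin{Corollary}\label{cor-bounds}
Let $\rho$ be a left-c.e.\ semi-measure and let $Y\in\cs$.
\begin{itemize}
\item[(i)] If $\widehat\m(Y\uh n)\lesssim\rho(Y\uh n)$, then $Y\in\rand_\rho$.
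\item[(ii)] If $Y\in\rand_\rho$, then $\sum_{i\geq n}\m(Y\uh i)\lesssim\rho(Y\uh n)$.
\end{itemize}
\end{Corollary}

\begin{proof}
Under the hypothesis of (i), Lemma~\ref{lem-blocked}(ii) shows that $Y\notin\llb S_k\rrb$ for large $k$. For (ii), take a packing $d$ that is optimal along $Y$, and note that $\sum_{i\geq n}d(Y\uh i)\leq\widehat d(Y\uh n)\leq\rho(Y\uh n)$.
\end{proof}

\subsection{The desiderata}

Four conditions on a definition of randomness are proposed in \cite[Section~5.1]{BHPS17}. For Martin-L\"of random inputs, two of them conflict with randomness preservation, by the example in \cite[Theorem~4.1]{BHPS17}. For $\rho$-randomness the situation is as follows.
\begin{itemize}
\item[(i)] \textbf{Coherence} with the usual notion for computable measures holds (Proposition~\ref{prop-coherence}).
\item[(ii)] \textbf{Randomness preservation} holds for every functional (Proposition~\ref{prop-preservation}).
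\item[(iii)] \textbf{The No Randomness Ex Nihilo principle} cannot hold for every functional. It holds for the functionals of Theorem~\ref{thm-optimal}.
\item[(iv)] \textbf{The computable sequence condition} asks that $\inf_n\rho(Y\uh n)>0$ for every computable $\rho$-random $Y$. It cannot hold, and Proposition~\ref{prop-computable} gives the exact rate of decay that is permitted.
\end{itemize}

Following \cite{BHPS17}, a \emph{$\rho$-Martin-L\"of test} is a uniformly c.e.\ sequence $(U_k)_{k\in\omega}$ of sets of strings with $\rho(U_k)\leq2^{-k}$. We write $Y\in\mlr_\rho$ if $Y\notin\bigcap_k\llb U_k\rrb$ for all such tests. For computable measures this is ordinary Martin-L\"of randomness.

\begin{Proposition}\label{prop-coherence}
For every left-c.e.\ semi-measure $\rho$, we have $\rand_\rho\subseteq\ls_\rho\subseteq\mlr_\rho$. If $\rho$ is computable, the three classes are equal.
\end{Proposition}

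\begin{proof}
The first inclusion holds because $\m\lesssim\m^A$. Given a $\rho$-Martin-L\"of test $(U_k)$, the function $\sigma\mapsto\sum_{k\,:\,\sigma\in U_{2k}}2^k\rho(\sigma)$ is left-c.e.\ and has a finite sum. So there is $b$ with $\rho(\sigma)\leq b\,2^{-k}\m(\sigma)$ whenever $\sigma\in U_{2k}$. This gives the second inclusion.

If $\rho$ is computable, the sets $T_k=\{\sigma:\widehat\m(\sigma)>2^k\rho(\sigma)\}$ are uniformly c.e. We can uniformly enumerate prefix-free sets $U_k$, consisting of extensions of members of $T_k$, with $\llb U_k\rrb=\llb T_k\rrb$. Comparing with the minimal members of $T_k$ gives $\rho(U_k)\leq2^{-k}$. Hence each $Y\in\mlr_\rho$ avoids some $\llb T_k\rrb$, and Corollary~\ref{cor-bounds}(i) applies.
\end{proof}

Put $\tail(n)=\sum_{i\geq n}\m(0^i)$.

\begin{Proposition}\label{prop-computable}
A computable sequence $Y$ is $\rho$-random if and only if $\tail(n)\lesssim\rho(Y\uh n)$.
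\end{Proposition}

\begin{proof}
We have $\m(Y\uh i)\asymp\m(0^i)$, so the condition is necessary by Corollary~\ref{cor-bounds}(ii). Conversely, let $\gamma>0$ be rational with $\gamma\,\tail(n)\leq\rho(Y\uh n)$ for all $n$. Set $d(Y\uh i)=\gamma\,\m(0^i)$, and let $d$ vanish on all other strings. This is a packing of $\rho$ that is optimal along $Y$.
\end{proof}

Randomness for computable measures does not change when the measure is replaced by one that agrees with it up to a constant factor. If we keep this feature, our definition is the only possible one.

\begin{Corollary}
There is exactly one way to assign a class $\MP R_\rho\subseteq\cs$ to each left-c.e.\ semi-measure $\rho$ so that
\begin{itemize}
\item[(a)] $\Phi(\mlr)\subseteq\MP R_{\lambda_\Phi}$ for every Turing functional $\Phi$,
\item[(b)] $\MP R_\rho=\MP R_{\rho'}$ whenever $\rho\asymp\rho'$, and
\item[(c)] each $Y\in\MP R_\rho$ lies in $\Phi(\mlr)$ for some $\Phi$ with $\lambda_\Phi\asymp\rho$.
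\end{itemize}
It is given by $\MP R_\rho=\rand_\rho$.
\end{Corollary}

\begin{proof}
The classes $\rand_\rho$ satisfy (b) by definition, and (a) and (c) by Theorems~\ref{thm-main} and~\ref{thm-optimal}. For any assignment with these properties, (c) and Theorem~\ref{thm-main} give $\MP R_\rho\subseteq\rand_\rho$. Applying (a) and (b) to the functional of Theorem~\ref{thm-optimal} with $\delta=1/2$ gives the reverse inclusion.
\end{proof}

\subsection{Examples}

\begin{Example}[The Ku\v{c}era--G\'acs theorem \cite{Kuc85,Gac86}]
After its value at $\emptystr$ is reset to $1$, the function $\widehat\m$ is a left-c.e.\ semi-measure. So $\widehat\m\lesssim M$, and $\rand_M=\cs$ by Corollary~\ref{cor-bounds}(i). Thus every sequence is computable from a Martin-L\"of random one.
\end{Example}

\begin{Example}[The Ku\v{c}era--Slaman theorem \cite{KucSla01}]\label{ex-ks}
Let $(\beta_n)$ be a computable increasing sequence of rationals with limit $\beta$. Applying Theorem~\ref{thm-coding} to $h(0^i)=\beta_{i+1}-\beta_i$ gives
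\begin{equation}\label{eq-tail}
\beta-\beta_n\lesssim\tail(n).
\end{equation}
Now let $(\alpha_n)$ be a computable, strictly increasing sequence of rationals with Martin-L\"of random limit $\alpha\in(0,1)$. The intervals $(\alpha_n,2\alpha-\alpha_n)$ are uniformly effectively open, are nested, and contain $\alpha$. Let $\Phi$ output $0^n$ once its input enters the $n$-th interval. Then $\Phi(\alpha)=0^\omega$, and $\lambda_\Phi(0^n)\leq2(\alpha-\alpha_n)$ for $n\geq1$. By Theorem~\ref{thm-main} and Proposition~\ref{prop-computable}, $\tail(n)\lesssim\alpha-\alpha_n$. Together with \eqref{eq-tail}, this says that $\alpha$ is Solovay complete.
\end{Example}

For the rest of the paper, fix a computable, strictly increasing sequence $(\Omega_n)$ of positive rationals converging to Chaitin's $\Omega$.

\begin{Example}[$2$-randomness]
Let $\rho(\sigma)=2^{-|\sigma|}(\Omega-\Omega_{|\sigma|})$ for $\sigma\neq\emptystr$. A functional that induces $\rho$ has an infinite output with probability $0$. Nevertheless, $\rand_\rho$ is exactly the class of $2$-random sequences.

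By van Lambalgen's theorem, $Y$ is $2$-random if and only if $Y\oplus\Omega\in\mlr$. On input $Y\oplus Z$, let $\Phi$ output $Y\uh n$ once $Z$ enters $(\Omega_n,2\Omega-\Omega_n)$. Then $\lambda_\Phi\leq2\rho$, so every $2$-random sequence is $\rho$-random.

Conversely, suppose that $Y\oplus\Omega\notin\mlr$. Uniformly in $k$, we can enumerate pairs $(\tau,I)$ of a string and an open rational interval, with $\sum2^{-|\tau|}|I|\leq4^{-k}$, such that one of the pairs has $\tau\prec Y$ and $\Omega\in I$. For each pair, search for the least $n>|\tau|$ with $\Omega_n\in I$. If it is found, add $2^{k-n}|I|$ to $h(\sigma)$ for each extension $\sigma$ of $\tau$ of length $n$. The resulting function $h$ is left-c.e.\ and has sum at most $2$, so $h\lesssim\m$. For each $k$, the pair that covers $(Y,\Omega)$ yields an $n$ with $h(Y\uh n)\geq2^k\rho(Y\uh n)$. Hence $Y\notin\ls_\rho$, and $Y$ is not $\rho$-random.
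\end{Example}

\section{Comparison with other notions of randomness}\label{sec-compare}

\subsection{Levin--Schnorr conditions without an oracle}

For a computable measure $\mu$, each of the following is equivalent to the $\mu$-randomness of $Y$: the ratio $M(Y\uh n)/\mu(Y\uh n)$ is bounded; the ratio $\m(Y\uh n)/\mu(Y\uh n)$ is summable; the ratio $\m(Y\uh n)/\mu(Y\uh n)$ is bounded. None of these conditions describes the random outputs for a general left-c.e.\ semi-measure.

The first two are not necessary. Let $\rho(0^n)=\tail(n)$ for $n\geq1$, and let $\rho$ vanish on strings that contain a $1$. Then $0^\omega\in\rand_\rho$ by Proposition~\ref{prop-computable}. However, $M(0^n)/\rho(0^n)$ tends to infinity. Also, $\sum_{i\geq n}\m(0^i)/\tail(i)\geq1$ for every $n$, so this series diverges. The third condition is not sufficient.

\begin{Proposition}\label{prop-oracle}
There is a left-c.e.\ semi-measure $\rho$ such that $0^\omega\in\ls_\rho\setminus\rand_\rho$.
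\end{Proposition}

\begin{proof}
Let $\rho(0^n)=\max_{i\geq n}\m(0^i)$ for $n\geq1$, and let $\rho$ vanish on strings that contain a $1$. Clearly $0^\omega\in\ls_\rho$. Since $\m(0^i)$ tends to $0$, we have $\rho(0^n)=\m(0^n)$ for infinitely many $n$.

If $0^\omega$ were $\rho$-random, then \eqref{eq-tail} and Proposition~\ref{prop-computable} would give an integer $c$ such that $\Omega-\Omega_n<c\,\m(0^n)$ for infinitely many $n$. The intervals $(\Omega_n,\Omega_n+c\,\m(0^n))$ would then form a Solovay test that captures $\Omega$, which is impossible.
\end{proof}

\subsection{Weak 2-randomness}

The candidate favored in \cite{BHPS17} is the class $\wtwor_\rho$. It is defined like $\mlr_\rho$, except that tests are only required to satisfy $\rho(U_k)\to0$. Question~6.16 of that paper asks whether each member of $\wtwor_\rho$ has a weakly $2$-random pre-image under each functional inducing $\rho$. In fact there need not even be a Martin-L\"of random pre-image, under any functional with $\lambda_\Phi\lesssim\rho$.

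\begin{Proposition}\label{prop-w2r}
There is a left-c.e.\ semi-measure $\rho$ such that $\wtwor_\rho$ is comeager and $\ls_\rho$ is meager.
\end{Proposition}

\begin{proof}
Let $(\varphi_e)$ list the partial computable functions. Write $\sigma\preceq\varphi_e$ if $\varphi_e(i)$ is defined and equals $\sigma(i)$ for all $i<|\sigma|$. Put
\[
\rho(\sigma)=\sum_{e\,:\,\sigma\preceq\varphi_e}2^{-e-1}.
\]
If $(U_k)$ is uniformly c.e.\ and $\rho(U_k)\to0$, then the $\Pi^0_2$ class $\bigcap_k\llb U_k\rrb$ has no computable member. A $\Pi^0_2$ class that is dense in some cylinder does have a computable member, which is found by entering the open sets one after another. So each of the countably many tests captures a nowhere dense set, and $\wtwor_\rho$ is comeager.

Now fix $\sigma$. For each $j\geq1$, one of the $j+1$ pairwise incomparable strings $\sigma0^i1$ with $i\leq j$ is not a prefix of any $\varphi_e$ with $e<j$. This string $\tau$ satisfies $\rho(\tau)\leq2^{-j}$, while $K(\tau)=O(\log j)$ as $j\to\infty$. Hence, for each $c$, the strings $\tau$ with $\m(\tau)>c\,\rho(\tau)$ generate a dense open set. So $\ls_\rho$ is meager.
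\end{proof}

Let $\twomlr_\rho$ be the class defined by $\emptyset'$-c.e.\ $\rho$-Martin-L\"of tests. Its members have $2$-random pre-images \cite[Corollary~4.3]{BHPS17}. So they lie in $\rand_\rho$, and they lie in $\wtwor_\rho$ by \cite[Theorem~5.9]{BHPS17}. We arrive at the following picture, in which each inclusion holds for all $\rho$ and is strict for some $\rho$:
\[
\twomlr_\rho\subsetneq\rand_\rho\subsetneq\ls_\rho\subsetneq\mlr_\rho,
\qquad\qquad
\twomlr_\rho\subsetneq\wtwor_\rho\subsetneq\mlr_\rho.
\]
The separations are given by the Lebesgue measure and by Propositions~\ref{prop-oracle} and~\ref{prop-w2r}. The same examples show that, in general, neither of $\rand_\rho$ and $\wtwor_\rho$ contains the other.

\subsection{Open questions}

Theorem~\ref{thm-exact} shows that the functionals inducing $\rho$ exactly need not include a best one, but it does not say what they produce together.

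\begin{Question}
Is there a description, in terms of $\rho$ alone, of the union of the sets $\Phi(\mlr)$ with $\lambda_\Phi=\rho$?
\end{Question}

The empty oracle is too weak for Theorem~\ref{thm-main}. On the other hand, our proof uses the PA degree only to compute members of the classes $\MP C_k$.

\begin{Question}
Which oracles $A$ satisfy $\ls^A_\rho\subseteq\rand_\rho$ for all left-c.e.\ semi-measures $\rho$?
\end{Question}

Finally, Proposition~\ref{prop-w2r} rules out the obvious analogue of Theorem~\ref{thm-main} for weakly $2$-random inputs.

\begin{Question}
Which sequences have a weakly $2$-random pre-image under some functional $\Phi$ with $\lambda_\Phi\lesssim\rho$?
\end{Question}

\begin{thebibliography}{DHMN05}

\bibitem[BHPS17]{BHPS17}
L.~Bienvenu, R.~H\"olzl, C.~P. Porter, and P.~Shafer.
\newblock Randomness and semimeasures.
\newblock \emph{Notre Dame J. Formal Logic}, 58(3):301--328, 2017. Numbering as in arXiv:1310.5133.

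\bibitem[BS23]{BarShe23}
G.~Barmpalias and A.~Shen.
\newblock The Ku\v{c}era--G\'acs theorem revisited by Levin.
\newblock \emph{Theoret. Comput. Sci.}, 947, 2023. arXiv:2111.00516.

\bibitem[BWZ24]{BWZ24}
G.~Barmpalias, M.~Wang, and X.~Zhang.
\newblock Complexity of inversion of functions on the reals.
\newblock arXiv:2412.07592, 2024.

\bibitem[DH10]{DowHir10}
R.~G. Downey and D.~R. Hirschfeldt.
\newblock \emph{Algorithmic Randomness and Complexity}.
\newblock Springer, 2010.

\bibitem[DHMN05]{DHMN05}
R.~Downey, D.~R. Hirschfeldt, J.~S. Miller, and A.~Nies.
\newblock Relativizing Chaitin's halting probability.
\newblock \emph{J. Math. Log.}, 5(2):167--192, 2005.

\bibitem[G\'ac86]{Gac86}
P.~G\'acs.
\newblock Every sequence is reducible to a random one.
\newblock \emph{Inform. and Control}, 70:186--192, 1986.

\bibitem[HHSY14]{HHSY14}
K.~Higuchi, W.~M.~P. Hudelson, S.~G. Simpson, and K.~Yokoyama.
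\newblock Propagation of partial randomness.
\newblock \emph{Ann. Pure Appl. Logic}, 165(2):742--758, 2014.

\bibitem[HNS07]{HNS07}
D.~R. Hirschfeldt, A.~Nies, and F.~Stephan.
\newblock Using random sets as oracles.
\newblock \emph{J. London Math. Soc.}, 75(3):610--622, 2007.

\bibitem[KS01]{KucSla01}
A.~Ku\v{c}era and T.~A. Slaman.
\newblock Randomness and recursive enumerability.
\newblock \emph{SIAM J. Comput.}, 31(1):199--211, 2001.

\bibitem[Ku\v{c}85]{Kuc85}
A.~Ku\v{c}era.
\newblock Measure, $\Pi^0_1$-classes and complete extensions of PA.
\newblock In \emph{Recursion Theory Week}, Lecture Notes in Math. 1141, pages 245--259. Springer, 1985.

\bibitem[Nie09]{Nie09}
A.~Nies.
\newblock \emph{Computability and Randomness}.
\newblock Oxford University Press, 2009.

\bibitem[RS15]{ReiSla15}
J.~Reimann and T.~A. Slaman.
\newblock Measures and their random reals.
\newblock \emph{Trans. Amer. Math. Soc.}, 367(7):5081--5097, 2015.

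\bibitem[Rut16]{Rut16}
J.~Rute.
\newblock When does randomness come from randomness?
\newblock \emph{Theoret. Comput. Sci.}, 635:35--50, 2016.

\bibitem[ZL70]{ZvoLev70}
A.~K. Zvonkin and L.~A. Levin.
\newblock The complexity of finite objects and the development of the concepts of information and randomness by means of the theory of algorithms.
\newblock \emph{Russian Math. Surveys}, 25(6):83--124, 1970.

\end{thebibliography}

\end{document}
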